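\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}

\title{Commuting loops and cancellation in the Goldman Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of free homotopy classes of loops on an oriented hyperbolic surface whose Goldman bracket vanishes. Apart from equal classes and classes with disjoint representatives, they come from two explicit families of loops on an embedded pair of pants. This removes from Wakuda's separability criterion the hypothesis that one loop is a proper power, and we obtain the answer over every commutative ring. A key step is to show that two terms of a Goldman bracket cancel only if they are mirror images in a cover that is a pair of pants. As an application, the bracket with any fixed loop, simple or not, counts intersections up to a bounded error.
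\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $\Sigma$ is a connected oriented surface of finite type and negative Euler characteristic, and $\hat\pi$ is the set of free homotopy classes of directed loops on it. For a commutative ring $K$ with unit, Goldman \cite{Goldman} made the free module $K\hat\pi$ into a Lie algebra: the bracket $[x,y]$ is the signed sum of the loop products of $x$ and $y$ at their intersection points. We write $i(x,y)$ for the geometric intersection number. A nontrivial class is \emph{primitive} if it is not a proper power. Every nontrivial class $x$ is the $m_x$-th power of a primitive class for a unique integer $m_x\ge1$.

The bracket $[x,y]$ vanishes if $i(x,y)=0$ or $x=y$. When $x$ is simple, Goldman \cite[Theorem 5.17]{Goldman} proved that there is no other reason for vanishing. Chas \cite{Chas2010} strengthened this by showing that no two terms cancel in that case. She also found distinct intersecting classes with zero bracket \cite{Chas2004,Chas2010}. Later work has avoided such examples by passing to powers. Chas and Gadgil \cite{CG} recovered $i(x,y)$ from brackets of high powers, and Chas and Kabiraj \cite{CK2023} detected simplicity from $[x,x^m]$; see \cite[Section 1.1]{CK2026} for a recent overview. The closest result to ours is the following.

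\begin{thm}[Wakuda {\cite[Theorem 1.2]{Wakuda}}]\label{thm:W}
Let $K$ have characteristic zero and let $m\ge2$. For $x,y\in\hat\pi$, the bracket $[x^m,y]$ vanishes exactly when $i(x,y)=0$ or $y=x^m$.
\end{thm}

Our first theorem settles the case $m=1$. Let $F\subset\Sigma$ be an essential (that is, embedded and $\pi_1$-injective) pair of pants. Let $c_1,c_2,c_3$ be standard generators of $\pi_1(F)$, going once around the three boundary components and satisfying $c_1c_2c_3=1$. Write $|g|$ for the free homotopy class of $g$, and put
\[
\cE(F)=\bigl\{\,|c_j^{\,k}c_{j+1}| \ :\ j\in\Z/3,\ k\in\Z\setminus\{0,1\}\,\bigr\}.
\]
We call a pair of distinct classes $x,y$ \emph{exceptional} if, for some such $F$, either $x,y\in\cE(F)$ or $x^{-1},y^{-1}\in\cE(F)$.

\begin{thm}\label{thm:A}
Let $K$ have characteristic zero and let $x,y\in\hat\pi$. Then $[x,y]=0$ in $K\hat\pi$ if and only if one of the following holds:
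\begin{enumerate}[\upshape(1)]
\item $i(x,y)=0$;
\item $x=y$;
\item the pair $x,y$ is exceptional.
\end{enumerate}
\end{thm}

In particular, two distinct commuting loops that intersect always fill a pair of pants. They never fill a one-holed torus or any larger surface. The classes in $\cE(F)$ are primitive, so Theorem \ref{thm:A} contains Theorem \ref{thm:W}. We prove a stronger statement, which needs no hypothesis on $K$.

\begin{thm}\label{thm:B}
If $x,y\in\hat\pi$ satisfy none of {\rm(1)--(3)}, then some class has coefficient exactly $\pm m_xm_y$ in $[x,y]\in\Z\hat\pi$. Hence, for an arbitrary commutative ring $K$ and nontrivial $x,y$, we have $[x,y]=0$ in $K\hat\pi$ if and only if one of {\rm(1)--(3)} holds or $m_xm_y=0$ in $K$.
\end{thm}

The criteria with two brackets in \cite[Theorem 1.3\,(2),(3)]{Wakuda} now extend to all exponents. For example, the two brackets $[x,y]$ and $[x,y^{-1}]$ decide separability.

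\begin{cor}\label{cor:two}
Let $K$ have characteristic zero, and let $p,q,p',q'$ be nonzero integers with $pq'\ne p'q$. Then $i(x,y)=0$ if and only if $[x^p,y^q]=[x^{p'},y^{q'}]=0$.
\end{cor}

Pairs of pants are responsible for every individual cancellation as well. Theorem \ref{thm:mirror} shows that the term of an intersection point occurs again with the opposite sign if and only if the point lifts to a pair of pants covering $\Sigma$ whose reflection reverses $x$, $y$ and that term. This leads to a quantitative result. Let $\|[x,y]\|$ be the sum of the absolute values of the coefficients of $[x,y]\in\Z\hat\pi$.

\begin{thm}\label{thm:C}
For every $x\in\hat\pi$ there is a constant $C(x)$ such that
\[
i(x,y)-C(x)\le\|[x,y]\|\le i(x,y)\qquad\text{for all }y\in\hat\pi .
\]
\end{thm}

For simple $x$ the proof gives $C(x)=0$, which is the theorem of Chas quoted above. We do not determine the best constant in general.

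We now describe the proofs. We use the zigzag curves and the choice of a smallest angle from \cite{Kabiraj2016,CK2022,CK2023,Wakuda}. An equality between two terms is a relation of a genus two surface group, and it forces the elements involved into a free group of rank two. An isometric involution then shows that this is the group of a pair of pants when the signs are opposite. Suppose that every term of $[x,y]$ occurs at least twice. The intersection point of smallest angle gives one such pair of pants. An induction on the angle, which treats the intersections and the self-intersections together, shows that all of them lift to this pair of pants. It is therefore embedded. There we encode loops as walks on a hexagon and finish by combinatorics of words. Theorem \ref{thm:C} follows from a periodicity argument in the same model.

\tableofcontents

\section{Preliminaries on crossings and pairs of pants}

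\subsection{The Goldman bracket as a sum over crossings}

We give the interior of $\Sigma$ a complete hyperbolic metric without cusps and write it as $\HH/\Gamma$. Every nontrivial $g\in\Gamma$ is hyperbolic. It has an oriented axis $A_g$, a translation length $\ell_g$, and a unique primitive root, which generates its centralizer. We identify $\hat\pi$ with the set of conjugacy classes of $\Gamma$.

A \emph{line} is an oriented geodesic of $\HH$, and an \emph{$x$-line} is the axis of an element of $x$. If two lines $M,N$ cross transversely, $\angle(M,N)\in(0,\pi)$ is the angle between their forward directions. Any statement about $\angle(M,N)$ includes the assertion that the lines cross.

A \emph{crossing} of nontrivial classes $x$ and $y$ is a pair $(a,b)\in x\times y$ whose axes cross, taken up to simultaneous conjugation. It has a sign $\varepsilon(a,b)$, an \emph{angle} $\angle(A_a,A_b)$ and a \emph{term} $|ab|$. There are finitely many crossings, and each accounts for $m_xm_y$ intersection points of the closed geodesics. Thus (see \cite{CG} and \cite[Section 2.2]{Wakuda})
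\begin{equation}\label{eq:bracket}
[x,y]=m_xm_y\sum_{(a,b)}\varepsilon(a,b)\,|ab|,\qquad i(x,y)=m_xm_y\cdot\#\{\text{crossings}\}.
\end{equation}
Two distinct crossings of $x$ and $y$ are \emph{partners} if they have the same term. A \emph{self-crossing} of $x$ is a crossing of $x$ and $x$. Self-crossings come in pairs $(a,a')$, $(a',a)$ of opposite signs.

\begin{lemma}[{\cite[Theorem 7.38.6 and its proof]{Beardon}}]\label{lem:cos}
Suppose that $A_a$ and $A_b$ cross at $P$ with angle $\phi$. Then $A_{ab}$ runs from the midpoint of $[b^{-1}P,P]$ to the midpoint of $[P,aP]$, these points are at distance $\ell_{ab}/2$, and
\[
\cosh\frac{\ell_{ab}}2=\cosh\frac{\ell_a}2\cosh\frac{\ell_b}2+\sinh\frac{\ell_a}2\sinh\frac{\ell_b}2\cos\phi .
\]
\end{lemma}

In particular partners have the same angle, as observed in \cite{Kabiraj2018}.

\subsection{Subgroups of rank two}

If $H<\Gamma$ is free of rank two, then $\HH/H$ is a pair of pants or a one-holed torus. In the first case we call $H$ a \emph{pants group}. The \emph{reflection} $\iota$ of $\HH/H$ is then the orientation-reversing isometry that preserves each end. An element $g\in H$ is \emph{reversible} if $\iota$ sends its conjugacy class in $H$ to that of $g^{-1}$. It is \emph{peripheral} if it is conjugate in $H$ to a power of a boundary loop. If the axes of two elements of $H$ cross, neither is peripheral.

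\begin{lemma}\label{lem:fill}
Let $H$ be a pants group and let $a\in H$ be non-peripheral.
\begin{enumerate}[\upshape(1)]
\item The group $H$ is generated by the elements $f\in H$ with $fA_a\cap A_a\ne\emptyset$.
\item If every $f\in\Gamma$ with $fA_a\cap A_a\neq\emptyset$ lies in $H$, then $H$ is the fundamental group of an essential pair of pants in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be $H$ or $\Gamma$. The elements $f\in G$ with $fA_a\cap A_a\ne\emptyset$ generate the stabilizer $G_a$ of the component of $G\cdot A_a$ containing $A_a$. This is the fundamental group of the essential subsurface of $\HH/G$ filled by the closed geodesic of $a$. A non-peripheral closed geodesic fills a pair of pants, so $H_a=H$. In (2) we get $\Gamma_a=H$. The subsurface of $\Sigma$ filled by $a$ then lifts to a compact core of $\HH/H$, so it is a pair of pants.
\end{proof}

\begin{lemma}\label{lem:comm}
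A nontrivial commutator in $\Gamma$ generates its own centralizer.
\end{lemma}

\begin{proof}
The two entries of the commutator and its primitive root generate a free group, because a closed orientable hyperbolic surface group needs at least four generators. By Sch\"utzenberger's theorem \cite{Sch}, a nontrivial commutator in a free group is not a proper power.
\end{proof}

\section{Equal terms in the Goldman bracket}

\subsection{The symmetry behind two equal terms}

The involution of a free group of rank two is a classical source of curves of equal length \cite{Horowitz}; for the picture on an immersed pair of pants see \cite[Remark 1]{KabirajLE}. We show that this involution accounts for all equal terms. The bound on the rank in the proof is the standard one for free quotients of surface groups.

\begin{thm}\label{thm:mirror}
Let $(a,b)$ be a crossing, and let $a_0,b_0$ be the primitive roots of $a,b$.
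\begin{enumerate}[\upshape(1)]
\item Let $(a',b')=(hah^{-1},kbk^{-1})$ be a partner, where $h,k\in\Gamma$, represented so that $a'b'=ab$. Then $H=\langle a_0,b_0,h,k\rangle$ is free of rank two. If the two signs agree, $\HH/H$ is a one-holed torus. If they differ, $H$ is a pants group in which $a$, $b$ and $ab$ are reversible.
\item Conversely, if $a$, $b$ and $ab$ are reversible elements of a pants group, then $(a,b)$ has a partner of opposite sign.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $g=ab$. The equality $a'^{-1}a=b'b^{-1}$ reads
\[
ha^{-1}h^{-1}a=kbk^{-1}b^{-1}.
\]
So $H_0=\langle a,b,h,k\rangle$ is a quotient of the fundamental group $\Pi$ of the closed surface of genus two, and $a,b$ are the images of disjoint simple curves. The group $H_0$ is non-abelian, and it is free or a closed surface group.

Suppose that it is a closed surface group. Its genus is then two, and $\Pi\to H_0$ is an isomorphism because $\Pi$ is Hopfian. This isomorphism is induced by a homeomorphism, which is absurd since $A_a$ and $A_b$ cross. So $H_0$ is free. The space $H^1(H_0;\Q)$ embeds in $H^1(\Pi;\Q)$ as an isotropic subspace for the cup product, so $H_0$ has rank two. Its image spans $H_1(H;\Q)$, so $H$ is also free of rank two.

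The two crossings have the same angle. Hence there is an isometry $\sigma$ of $\HH$ with $\sigma a\sigma^{-1}=a'^{-1}$ and $\sigma b\sigma^{-1}=b'^{-1}$, and it preserves orientation exactly when the signs agree. Put $\rho=\sigma a^{-1}$ and $\rho'=\sigma b=\rho g$. Then
\[
\rho g\rho^{-1}=\sigma(ba)\sigma^{-1}=g^{-1}.
\]
Thus $\rho$ and $\rho'$ conjugate $g$ to its inverse. Likewise $h^{-1}\rho$ inverts $a$, and $k^{-1}\rho'$ inverts $b$. An isometry that reverses a line is a half-turn or a reflection, so these four isometries are involutions. It follows that
\[
\rho h\rho=h^{-1},\quad \rho a_0\rho=ha_0^{-1}h^{-1},\quad
\rho'k\rho'=k^{-1},\quad \rho'b_0\rho'=kb_0^{-1}k^{-1}.
\]
Since $\rho=g\rho'$, the isometry $\rho$ normalizes $H$. It induces an isometry of $\HH/H$ that acts by $-1$ on first homology and reverses the classes of $a$, $b$ and $g$.

On a one-holed torus, $-1$ preserves the nonzero intersection form, so $\rho$ preserves orientation. On a pair of pants, an orientation-preserving map permutes the three oriented boundary classes, which $-1$ does not. So there $\rho$ reverses orientation and preserves each end, that is, it induces $\iota$. This proves (1).

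(2) Let $\rho$ be a lift of $\iota$ to $\HH$. Then $(\rho a^{-1}\rho^{-1},\rho b^{-1}\rho^{-1})$ is a crossing of the same two classes. It has the opposite sign, and its term is $|\rho(ba)^{-1}\rho^{-1}|=|ab|$.
\end{proof}

\subsection{Relative position of two zigzag curves}

Let $(a,b)$ be a crossing of $x$ and $y$ with angle $\phi$. Put $P=A_a\cap A_b$, $g=ab$ and $L=A_g$. The $\langle g\rangle$-translates of $[b^{-1}P,P]$ and $[P,aP]$ form the \emph{zigzag curve} $C$ of the crossing. We call these segments $y$-\emph{chords} and $x$-\emph{chords}, and we use the same letter for a chord and for the line containing it. The two lines at any vertex of $C$ represent the crossing $(a,b)$. A partner $(a',b')$ with $a'b'=g$ gives a second zigzag curve $C'$ along $L$.

We say that $C$ and $C'$ are \emph{interlaced} if their chords can be numbered consecutively as $E_j$ and $E_j'$ ($j\in\Z$) with the following properties. The chords $E_j$ and $E_j'$ cross at a point $S_j$ interior to both. The parts of $C$ and $C'$ between $S_j$ and $S_{j+1}$ bound a convex quadrilateral. Its angles are $\angle(E_j,E'_j)$, $\pi-\phi$, $\angle(E_{j+1},E'_{j+1})$ and $\pi-\phi$, so that
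\begin{equation}\label{eq:quad}
\angle(E_j,E_j')+\angle(E_{j+1},E'_{j+1})<2\phi .
\end{equation}
The next lemma reorganizes the case analysis of \cite[Section 3]{Wakuda}. The labels stand for triangle, parallelogram and kite.

\begin{lemma}\label{lem:cases}
If $x\ne y$, one of the following holds.
\begin{itemize}
\item[\rm(T)] There are consecutive chords $A,B$ of $C$ and a chord $N$ of $C'$ with $\angle(N,A)+\angle(N,B)\le\phi$.
\item[\rm(P)] The signs agree and the curves are interlaced. Each $S_j$ lies on an $x$-chord and a $y$-chord, and $\angle(E_j,E_j')<\phi$.
\item[\rm(K)] The signs differ and the curves are interlaced. Each $S_j$ lies on two $x$-chords or on two $y$-chords.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cos}, the midpoints of all chords lie on $L$. Moreover $C'$ is the image of $C$ under a translation along $L$ if the signs agree, and under a translation composed with the reflection in $L$ if they differ. So all vertices have the same distance $d>0$ from $L$, and each chord joins the two boundary curves of the convex $d$-neighbourhood of $L$.

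Parametrize both boundary curves by orthogonal projection to $L$. Write $(s_1,s_2)$ for the chord with endpoints $s_1$ on the first curve and $s_2$ on the second. Two chords $(s_1,s_2)$, $(s_1',s_2')$ cross in their interiors exactly when $(s_1-s_1')(s_2-s_2')<0$. With $\ell=\ell_g$, we may take the $x$-chords and $y$-chords of $C$ to be
\[
A_j=(j\ell,\ \lambda+j\ell),\qquad B_j=(\ell+j\ell,\ \lambda+j\ell).
\]
Put $\mu=\ell-\lambda$. We may assume $\ell_a\le\ell_b$, which gives $|\lambda|\le\mu$.

If the signs agree, the chords of $C'$ are $A_j'=A_j+(t,t)$ and $B_j'=B_j+(t,t)$. We may take $0<t<\ell$ because the crossings are distinct. Then $A_j$ crosses $B'_{j-1}$, and $B_j$ crosses $A_j'$. Consider the vertices of $C$ and $C'$ between two consecutive crossing points. They lie on opposite boundary curves, and each lies between the far endpoints of the two chords at the other. So the segment joining them lies inside both angles, and the quadrilateral is convex. The half-turn about the midpoint of this segment preserves the quadrilateral. Hence the two angles in \eqref{eq:quad} are equal, and (P) holds.

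If the signs differ, then for some $t$ with $-\lambda<t\le\mu$ we have
\[
A'_j=(t+\lambda+j\ell,\ t+j\ell),\qquad B'_j=(t+\lambda+j\ell,\ t+\ell+j\ell).
\]
If $t<\lambda$, then $A_j$ crosses $A_j'$ and $B_j$ crosses $B_j'$. The quadrilaterals are convex for the same reason as before, and (K) holds.

Suppose that $t\ge\lambda$, and put $N=B'_{-1}=(t-\mu,t)$. The chords $B_{-1}=(0,-\mu)$ and $A_0=(0,\lambda)$ have a common vertex. If $t<\mu$, then $N$ meets first $B_{-1}$ and then $A_0$. It cuts off a triangle with angles $\angle(N,B_{-1})$, $\pi-\phi$ and $\angle(N,A_0)$, which gives (T). If $t=\mu$, then $N$ starts at the common vertex. Here $\mu>\lambda$, since otherwise the oriented chords $N$ and $A_0$ coincide and $x=y$. So the direction of $N$ lies strictly between the forward directions of $A_0$ and $B_{-1}$, and (T) holds with equality.
\end{proof}

The following lemma extends the argument of Case (I) in \cite[Lemma 3.6]{Wakuda}, where $N$ is a translate of $M$, to an arbitrary line $N$.

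\begin{lemma}\label{lem:trans}
Let $C$ and $C'$ be interlaced. Put $A=E_j$, $M=E_j'$ and $\theta_0=\angle(A,M)$. Let $N\ne M$ be a line that crosses the closed chord $A$ towards the same side as $M$ does, and put $\theta=\angle(A,N)$. Then, for $(B,M')=(E_{j+1},E'_{j+1})$ or $(B,M')=(E_{j-1},E'_{j-1})$, one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $\angle(N,B)\le\phi-\theta$;
\item $\angle(N,M')<\phi+\theta-\theta_0$;
\item $\angle(N,M)\le\theta-\theta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $SPTQ$ be the quadrilateral with $S=S_j$, $T=S_{j+1}$, $P\in C$ and $Q\in C'$. Reversing all orientations preserves the angles, so we may assume that $X=N\cap A$ lies on $[S,P]$. If $X=S$ and $\theta>\theta_0$, then (iii) holds with equality. If $X=P$ and $\theta<\phi$, then (i) holds with equality.

In all other cases $N$ runs from $X$ into the quadrilateral, or along its side $PT$, and leaves it at a point $R\ne X$. If $R\in(P,T)$, the triangle $XPR$ has angles $\theta$, $\pi-\phi$, $\angle(N,B)$, which gives (i). If $R\in(S,Q]$, the triangle $SXR$ has angles $\theta_0$, $\pi-\theta$, $\angle(N,M)$, which gives (iii). If $R\in(Q,T]$, the quadrilateral $SXRQ$ has angles $\theta_0$, $\pi-\theta$, $\angle(N,M')$, $\pi-\phi$, which gives (ii). For $X=S$ this last figure is a triangle with angle $\theta_0-\theta$ at $S$, and (ii) follows in the same way.
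\end{proof}

\subsection{Reduction to an embedded pair of pants}

In this subsection we assume
\begin{equation}\label{eq:hyp}
x\ne y,\quad i(x,y)>0,\quad\text{and every crossing of $x$ and $y$ has a partner.}\tag{$*$}
\end{equation}
Let $\phi_0$ be the smallest angle of a crossing of $x$ and $y$. Fix a crossing with this angle and a partner of it, and call them the \emph{minimal pair}.

\begin{lemma}\label{lem:min}
The minimal pair is in case {\rm(K)}, and $x$ and $y$ are primitive. Let $\theta_x$ be the angle at which the $x$-chords of the minimal pair cross. Up to transposition, every other self-crossing of $x$ has angle greater than $\theta_x$. The same holds for $y$ with an angle $\theta_y$, and $\theta_x+\theta_y<2\phi_0$.
\end{lemma}

\begin{proof}
Cases (T) and (P) give a crossing of $x$ and $y$ with angle less than $\phi_0$, so (K) holds. Let $A,M$ be crossing $x$-chords. Let $N\ne M$ be an $x$-line that crosses the chord $A$ towards the same side as $M$, with angle $\theta$. If $\theta\le\theta_x$, then (i) and (ii) of Lemma \ref{lem:trans} contradict the choice of $\phi_0$, and (iii) is impossible. Hence $\theta>\theta_x$.

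Let $a_0$ be the primitive element with axis $A$. If $x$ were a proper power, the chord $A$ would have length at least $2\ell_{a_0}$. One of $a_0^{\pm1}M$ would then be such a line $N$ with $\theta=\theta_x$. So $x$ is primitive. Every self-crossing of $x$, transposed if necessary, is represented by $A$ and an $x$-line crossing the chord $A$ towards the same side as $M$. This proves the assertions on $x$. Those on $y$ follow by symmetry, and the last inequality is \eqref{eq:quad}.
\end{proof}

Write the minimal pair as $(\bar a,\bar b)$, $(\bar a',\bar b')$, and let $H$ be its pants group from Theorem \ref{thm:mirror}. For $f\in\Gamma$, give the $x$-line $fA_{\bar a}$ and the $y$-line $fA_{\bar b}$ the \emph{colour} $fH\in\Gamma/H$. This is well defined because $H$ contains the stabilizers of $A_{\bar a}$ and $A_{\bar b}$. We write $M\sim N$ if two lines have the same colour; this relation is $\Gamma$-invariant. A crossing or self-crossing is \emph{good} if its lines have the same colour, and \emph{bad} otherwise. All lines in the two zigzag curves of the minimal pair have colour $H$.

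Let $\psi$ be the smallest angle of a bad crossing of $x$ and $y$, with $\psi=\infty$ if there is none.

\begin{lemma}\label{lem:self}
Every self-crossing of $x$ with angle at most $\theta_x+\psi-\phi_0$ is good. So is every self-crossing of $y$ with angle at most $\theta_y+\psi-\phi_0$.
\end{lemma}

\begin{proof}
By symmetry we treat $x$. Take a counterexample with the smallest angle $\theta$. Represent it, as in the previous proof, by an $x$-chord $A$ of the minimal pair and an $x$-line $N$. The colour of $N$ is not $H$, so Lemma \ref{lem:trans} applies. Case (i) contradicts the choice of $\phi_0$. In case (ii), $N$ crosses the $y$-line $M'$ at an angle less than $\phi_0+\theta-\theta_x\le\psi$, so $N\sim M'$. In case (iii), $N$ crosses the $x$-line $M$ at an angle less than $\theta$, so $N\sim M$. In both cases $N$ has colour $H$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:good}
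Every crossing of $x$ and $y$ is good.
\end{lemma}

\begin{proof}
Suppose that $\psi<\infty$. Let $C$ be the zigzag curve of a bad crossing with angle $\psi$, and let $C'$ be that of a partner. Consecutive chords of $C$ have different colours. We go through the cases of Lemma \ref{lem:cases}.

\emph{Case} (T). By symmetry let $A$ be an $x$-line and let $B,N$ be $y$-lines. Then $\phi_0\le\angle(N,A)<\psi$, so $N\sim A$. Also $\angle(N,B)\le\psi-\phi_0$, so $N\sim B$ by Lemma \ref{lem:self}. Hence $A\sim B$, a contradiction.

In the other two cases let $A$ be an $x$-chord of $C$, and use the notation of Lemma \ref{lem:trans}. The self-crossing of angle $\theta_x$ is good and occurs with both signs. So there is an $x$-line $N\sim A$ that crosses the chord $A$ at the angle $\theta_x$, towards the same side as $M$. Alternative (i) cannot hold for $N$, because it would give $A\sim N\sim B$.

\emph{Case} (P). Here $M$ is a $y$-line, so $N\neq M$ and $\theta_0\ge\phi_0$. The $x$-line $M'$ crosses $B$ at an angle less than $\psi$, so $M'\sim B$. Alternative (ii) gives $\angle(N,M')<\theta_x+\psi-\phi_0$, and hence $A\sim N\sim M'\sim B$. Alternative (iii) gives $2\phi_0\le\theta_0+\angle(N,M)\le\theta_x$, contrary to Lemma \ref{lem:min}.

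\emph{Case} (K). Here $M$ is an $x$-line and $M'$ is a $y$-line. If $\theta_0>\theta_x$, then (iii) is impossible, so
\[
\phi_0\le\angle(N,M')<\psi+\theta_x-\theta_0<\psi .
\]
This gives $A\sim N\sim M'$. It also gives $\theta_0<\theta_x+\psi-\phi_0$, and so $A\sim M$. If $\theta_0=\theta_x$, then $A\sim M$ as well. Thus corresponding $x$-chords of $C$ and $C'$ always have the same colour. By symmetry so do corresponding $y$-chords, that is, $B\sim M'$. Now $\theta_0>\theta_x$ would give $A\sim M'\sim B$. Therefore the $x$-chords cross at the angle $\theta_x$, and by symmetry the $y$-chords cross at the angle $\theta_y$.

Let $b\in y$ and $a\in x$ have as axes a $y$-chord of $C$ and the following $x$-chord. Let $b',a'$ belong in the same way to the corresponding chords of $C'$. Then $ab=a'b'$, so
\[
w:=a'^{-1}a=b'b^{-1}.
\]
The self-crossings $(a,a')$ and $(b,b')$ have opposite signs, since they are consecutive crossing points of $C$ and $C'$. Choose the representatives $\bar a,\bar b,\bar a',\bar b'$ of the minimal pair from its zigzag curves in the same manner. They lie in $H$ and their axes have colour $H$. After exchanging the two crossings of the minimal pair if necessary, $(a,a')$ and $(\bar a,\bar a')$ have the same sign. By the uniqueness in Lemma \ref{lem:min}, we may conjugate $C$ and $C'$ so that
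\[
(a,a')=(\bar a,\bar a'),\qquad (b,b')=(f\bar bf^{-1},f\bar b'f^{-1})\quad\text{for some }f\in\Gamma .
\]
Then $w=\bar b'\bar b^{-1}$ and $fwf^{-1}=w$. Since $w\in H$ is a nontrivial commutator, Lemma \ref{lem:comm} gives $f\in H$. So $A_a$ and $A_b$ both have colour $H$, a contradiction.
\end{proof}

\begin{prop}\label{prop:pants}
If \eqref{eq:hyp} holds, then $x$ and $y$ are primitive reversible classes on an essential pair of pants $F\subset\Sigma$, and \eqref{eq:hyp} holds on $F$.
\end{prop}

\begin{proof}
We have $\psi=\infty$, so every self-crossing of $x$ is good by Lemma \ref{lem:self}. In other words, $fA_{\bar a}\cap A_{\bar a}\ne\emptyset$ implies $f\in H$. By Lemma \ref{lem:fill}, $H=\pi_1(F)$ for an essential pair of pants $F$. The interior of the convex core of $\HH/H$ therefore embeds in $\Sigma$. It contains the closed geodesics of $x$ and $y$. It also contains those of all terms, because $A_{ab}$ crosses $A_a$. So crossings and partners are the same on $F$ as on $\Sigma$. Primitivity and reversibility come from Lemma \ref{lem:min} and Theorem \ref{thm:mirror}.
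\end{proof}

\section{Commuting loops on a pair of pants}

\subsection{Loops as walks on a hexagon}\label{sec:walk}

A pair of pants $F$ retracts onto an $\iota$-invariant graph with two vertices and three edges $e_1,e_2,e_3$, directed from the first vertex to the second. Label the directed edges $e_1,\bar e_2,e_3,\bar e_1,e_2,\bar e_3$ by the \emph{letters} $0,1,\dots,5\in\Z/6$. In a reduced path, the letter $j$ is followed by $j\pm1$. So a nontrivial class $x$ is a closed walk on the hexagon $\Z/6$. We write $\operatorname{len}(x)$ for its length. A closed walk based at $j$ is written as the list of letters that follow the initial $j$.

A \emph{step} is a pair of consecutive letters. It lies on a \emph{side} $\{j,j+1\}$ of the hexagon. A \emph{run} is a maximal sequence of consecutive steps on one side, and its length is its number of steps. The sides correspond to the six directed boundary loops, so a class is peripheral exactly when it uses only one side. A step is a left or a right turn on $F$ according to its side, and adjacent sides give opposite turns. Every symmetry of the hexagon is induced by a homeomorphism of $F$.

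The reflection $\iota$ adds $3$ to each letter. Inversion adds $3$ and reverses the order. Hence a class is reversible exactly when its cyclic word reads the same backwards. Such a walk has total displacement zero, so it lifts to a closed walk in $\Z$, uniquely up to translation by $6\Z$. The \emph{range} of a lift is the interval of sides that it uses.

We work with axes in the universal cover of the graph, a planar trivalent tree. The usual linking criterion \cite{CL,Chas2004} takes the following form. \emph{Two axes cross if and only if they share a finite segment and the first axis enters and leaves it by opposite turns.} We call the crossing \emph{parallel} if the axes traverse this segment in the same direction. Its term is then obtained by cutting $x$ and $y$ at a point of the segment and concatenating them, so it has length $\operatorname{len}(x)+\operatorname{len}(y)$. Otherwise letters cancel and the term is shorter. So a partner of a parallel crossing is parallel.

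A class that uses exactly two sides has a \emph{centre}, the letter common to both. The classes with centre $0$ are positive words in
\[
u=(1,0),\qquad v=(5,0),
\]
and those with centre $4$ are positive words in $u'=(3,4)$ and $v'=(5,4)$. We call the classes $u^kv$ and $uv^k$ ($k\ge1$), and their images under the rotations of the hexagon, \emph{special}.

As standard generators we can take $c_1=u=\bar e_2e_1$, $c_2=v^{-1}=\bar e_1e_3$ and $c_3=\bar e_3e_2$. The rotation by $2$ permutes them cyclically. For $k\ge1$ we have $c_1^kc_2^{-1}=u^kv$, while $c_1^{-k-1}c_2^{-1}$ reduces cyclically to $u'^kv'$, which is a rotation of $v^ku$. So the special classes with even centre are the inverses of the elements of $\cE(F)$, and those with odd centre form $\cE(F)$. Thus \emph{the exceptional pairs on $F$ are the pairs of distinct special classes whose centres have the same parity.}

We record the crossings in the two relevant positions.

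\smallskip
\noindent\emph{Both centres are $0$.} All crossings are parallel. Those of one sign correspond to an occurrence of $uwv$ in the periodic word $x$ together with an occurrence of $vwu$ in the periodic word $y$, where $w$ is a possibly empty word in $u,v$. Exchanging $x$ and $y$ gives those of the other sign.

\smallskip
\noindent\emph{The centres are $0$ and $4$.} The walks $x$ and $y^{-1}$ share only the side $\{0,1\}$. Their runs on it end at the letters $0$ and $1$, respectively. Two such runs give a crossing when they overlap without being nested. The common segment is then $(1,0)^s$ or $(0,1)^s$ with $s\ge1$, and it cancels in the product. So the crossings of the two signs correspond to the ways of writing
\begin{align}
x&=vMu^s, & y&=v'M'u'^s,\label{eq:plus}\\
x&=vu^sM, & y&=v'u'^sM',\label{eq:minus}
\end{align}
where $M$ is a word in $u,v$ and $M'$ is a word in $u',v'$, possibly empty. In both cases the term is $vM\,v'M'$.

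\begin{prop}\label{prop:commute}
Every exceptional pair has zero bracket.
\end{prop}

\begin{proof}
It suffices to compute on $F$. After a symmetry, $x=u^pv^{p'}$, and $y=u^qv^{q'}$ or $y=u'^qv'^{q'}$, where $\min(p,p')=\min(q,q')=1$.

Let $y=u^qv^{q'}$, and consider a crossing given by $uwv$ in $x$ and $vwu$ in $y$. Suppose that $w$ contains both $u$ and $v$. Its first run shows that $p>q$ or $p'<q'$, and its last run shows that $p'>q'$ or $p<q$. Then both exponents of $x$, or both exponents of $y$, exceed $1$, which is false. So $w$ is empty, or $w=u^s$ with $1\le s<\min(p,q)$, or $w=v^s$ with $1\le s<\min(p',q')$. Each of these gives one crossing, and the respective terms are
\[
u^{p+q}v^{p'+q'},\qquad u^{p+q-s}vu^sv,\qquad v^{p'+q'-s}uv^su .
\]
This list is symmetric in $x$ and $y$, so the crossings of the other sign give the same terms.

Let $y=u'^qv'^{q'}$. For each $1\le s\le\min(p,q)$ there is one crossing \eqref{eq:plus} and one crossing \eqref{eq:minus}. The two words $vM$ are $v^{p'}u^{p-s}$ and $vu^{p-s}v^{p'-1}$. They agree because $p'=1$ or $p=s=1$. The same holds for $v'M'$, so the two terms cancel.
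\end{proof}

In the next two subsections, $x$ and $y$ are primitive reversible classes on $F$ that satisfy \eqref{eq:hyp}.

\subsection{Walks with a common side}

\begin{lemma}\label{lem:top}
Suppose that $x$ and $y$ use a common side. Then they have lifts with the same range. Let $U$ be the walk of length two that goes up and down the top side of this range, and let $U^p$ and $U^q$ be longest top runs of $x$ and $y$. Let $\cX$ be the set of words $X$ such that $U^pX$ is $x$ read from the start of a longest top run, and define $\cY$ likewise. Then $\cX\cY=\cY\cX$, and
\[
x=U^pW^k,\qquad y=U^qW^l
\]
for a closed walk $W$ and coprime $k,l\ge1$, with $W^k\in\cX$ and $W^l\in\cY$.
\end{lemma}

\begin{proof}
Let $r_x,r_y$ be the numbers of sides in the ranges, and let $\tau$ be the top side of a lift $\tilde x$. We consider three situations.
\begin{enumerate}[(a)]
\item Some lift $\tilde y$ has top side $\tau$.
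\item There is no such lift, and $7\le r_x\le r_y$. We choose $\tilde y$ so that $\tau$ is one of its six lowest sides.
\item We have $r_x\le6$, and $y$ uses $\tau$ modulo $6$.
\end{enumerate}
One of them occurs after exchanging $x,y$ and applying $j\mapsto-j$ if necessary. Indeed, if $r_x\le r_y$ and two ranges share a side, then the range of $y$ contains an extreme side of the range of $x$. We prove the two formulas in each situation, with $\tau$-runs in place of top runs. Here a $\tau$-run is a run of the lift on $\tau$ in (a) and (b), and a run on $\tau$ modulo $6$ in (c). The formulas show that $x$ and $y$ have lifts with the same range, so that (a) holds and the lemma follows.

Let $i$ and $j$ be the greatest lengths of $\tau$-runs of $x$ and $y$. Every $\tau$-run of $x$ begins and ends at the lower letter of $\tau$, so it has even length.

Take a $\tau$-run of one walk, called the first, and a $\tau$-run of the other, of lengths $n_1$ and $n_2$. Align them so that the last $o$ steps of the first are the initial $o$ steps of the second, where $0\le o<\min(n_1,n_2)$; for $o=0$ they share just one letter. By the linking criterion, such an alignment is a parallel crossing. We call it a \emph{splice}. Its term has a $\tau$-run of length $n_1+n_2-o$, and all its other $\tau$-runs have length at most $\max(i,j)$. We call the splice \emph{long} if $n_1+n_2-o>\max(i,j)$. A long splice is determined by its term, the choice of the first walk, and $n_1$: the cut lies $n_1$ steps into the unique long run.

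We claim that a partner of a long splice is a long splice producing the same run. In (a) and (b), the lift of the term determines lifts of the partner's two factors. In (a), such a lift that uses $\tau$ has top side $\tau$, so it is $\tilde x$ or $\tilde y$. In (b), the top side of the term is that of $\tilde y$, which is not the top side of any lift of $x$. So the partner's lift of $y$ is $\tilde y$. The bottom side of the term is that of $\tilde x$ and lies below $\tilde y$, so the partner's lift of $x$ is $\tilde x$. In every situation, then, the long run is longer than all runs on $\tau$ of the partner's factors. It therefore consists of an initial part of a $\tau$-run of one factor followed by a final part of a $\tau$-run of the other. As it is longer than both, these runs form a splice. This proves the claim.

Suppose that a longest $\tau$-run of $y$ ends at the upper letter. Splice it after a longest $\tau$-run of $x$, with $o=0$ if it begins at the lower letter, and with $o=1$ otherwise (then $j\ge2$). This splice is long, and its long run has length at least $i+j-1$ and ends at the upper letter. So in a partner, too, $x$ comes first. The partner's first run has even length at least $i-1$, hence length $i$. Then the partner is the splice itself, which is absurd. Thus all longest $\tau$-runs of $y$ end at the lower letter. By reversibility they also begin there. Write $i=2p$ and $j=2q$.

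For $X\in\cX$ and $Y\in\cY$, the splice with $x$ first and $o=0$ has the term $U^{p+q}YX$. A partner must splice two longest runs with $o=0$ and with $y$ first. So $YX=X'Y'$ for some $X'\in\cX$ and $Y'\in\cY$. Hence $\cY\cX\subset\cX\cY$, and equality follows by counting. The lexicographically least elements of $\cX$ and $\cY$ then commute, so they are coprime powers of one word $W$.
\end{proof}

\begin{lemma}\label{lem:common}
If $x$ and $y$ use a common side, they are special and have the same centre.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:top} to the top side and, after the symmetry $j\mapsto-j$, to the bottom side. With $V$ the walk of length two on the bottom side, we get
\begin{equation}\label{eq:two}
x=U^pW^k=V^{p'}Z^{k'},\qquad y=U^qW^l=V^{q'}Z^{l'}
\end{equation}
as cyclic words. We first show that the range has two sides and that $W$ is a power of $V$.

Suppose not. If the range has a middle side, counting the steps on it gives $k:l=k':l'$. If it has two sides and $W$ has $c>0$ top runs, then $x$ and $y$ have $1+kc$ and $1+lc$ runs on each side, and again $k:l=k':l'$. So $(k,l)=(k',l')$. Counting top and bottom steps in \eqref{eq:two} now gives $p:q=p':q'=k:l$. As $x\neq y$, we may assume $k<l$.

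Then $q'>p'$, so the bottom run $V^{q'}$ of $y$ does not occur in $x$. The second expression in \eqref{eq:two} shows that it occurs only once in $y$. In the first expression it must straddle two consecutive copies of $W$. Therefore the range has two sides, $k=1$ and $l=2$. Since $q'=2p'$, the word $W$ both begins and ends with $V^{p'}$. So $x$ has two longest bottom runs, and these give two distinct elements of the set $\cX$ for the bottom side, because $x$ is primitive. But $\cY=\{Z^2\}$, and $\cX\cY=\cY\cX$ forces every element of $\cX$ to be the prefix $Z$ of $Z^2$. This is a contradiction.

After a rotation we thus have $x=u^pv^{p'}$ and $y=u^qv^{q'}$. We claim that
\begin{equation}\label{eq:imp}
p>q\quad\Longrightarrow\quad p'=1 .
\end{equation}
Suppose that $p>q$ and $p'\ge2$. Take $w=v$ if $q'\ge2$, and $w=u^qv$ if $q'=1$. Then $uwv$ occurs in $x$ and $vwu$ occurs in $y$. This crossing has the term $u^p\,v\,u^q\,v^{p'+q'-1}$. Every cyclic permutation of $x$ occurring in this cyclic word lies in its factor $v^{p'}u^pv$ if $q'\ge2$, and in its factor $u^qv^{p'}u^pv$ if $q'=1$. This factor lies along a single axis of $x$. So all ways of cutting the term into $x$ and $y$ give the same crossing, contrary to \eqref{eq:hyp}.

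The implication \eqref{eq:imp} remains true when $u,v$ or $x,y$ are exchanged. If $p,p'\ge2$, it gives $p\le q$ and $p'\le q'$. Then $q,q'\ge2$, so the reverse inequalities hold too, and $x=y$. Hence $x$ is special, and likewise $y$.
\end{proof}

\subsection{Walks without a common side}

\begin{lemma}\label{lem:disjoint}
If $x$ and $y$ use no common side, they are special and their centres differ by $\pm2$.
\end{lemma}

\begin{proof}
The sides used by $x$ and by $y$ form two arcs of the hexagon, each with at least two sides.

Suppose first that $x$ and $y^{-1}$ share two adjacent sides, say those at the letter $0$. Both are closed walks on an arc, so $x$ contains $(5,0,1)$ and $y^{-1}$ contains $(1,0,5)$. This is a crossing. Write $x=I\,(0)$ and $y=(3)\,J$ with $I=(1,\dots,5)$ and $J=(4,\dots,2)$. The term is $IJ$. By its length, a partner also cancels exactly one letter of $x$ and one of $y$, and so gives a decomposition $I'J'$ of the same cyclic word. The factor $I'$ has the same length as $I$ and contains no step of $J$. So it is $I$ shifted by at most one place. A shift by one place would make $I'$ contain the letter $4$, or the letter $2$, more often than $x$ does. Without a shift we get the same crossing. This contradicts \eqref{eq:hyp}.

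If $x$ used three or more sides, it would use all the sides of $y^{-1}$. If $y$ did, then $y^{-1}$ would use all the sides of $x$. We have just excluded both. So $x$ and $y$ have centres, and these are not opposite. After a symmetry they are $0$ and $4$.

Take any occurrence of $uv$ in $x$ and of $u'v'$ in $y$. They give a crossing \eqref{eq:plus} with $s=1$. Its term splits in only one way into a word in $u,v$ and a word in $u',v'$. So a partner has the form \eqref{eq:minus}, with $s=1$ and the same $M,M'$. In other words, \emph{replacing any one occurrence of $uv$ by $vu$ does not change the cyclic word $x$.}

Suppose that $x=u^{n_1}v\cdots u^{n_k}v$ with $k\ge2$ and $n_t\ge0$, the indices being cyclic. If $n_t\ge1$, the replacement changes $(n_t,n_{t+1})$ to $(n_t-1,n_{t+1}+1)$. The sum of the squares is unchanged, so $n_{t+1}=n_t-1$ whenever $n_t\ge1$. The new sequence must obey the same rule, which fails if $n_t\ge2$. Hence $x$ contains no $uu$. Symmetrically, if $u$ occurs at least twice, then $x$ contains no $vv$. As $x$ is not a proper power of $uv$, one of $u,v$ occurs only once. So $x$ is special, and the same argument applies to $y$.
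\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Each of (1)--(3) implies $[x,y]=0$; for (3) this is Proposition \ref{prop:commute}. Suppose that none of them holds. By Proposition \ref{prop:pants} and Lemmas \ref{lem:common} and \ref{lem:disjoint}, condition \eqref{eq:hyp} would make the pair exceptional. So some crossing has no partner. By \eqref{eq:bracket}, its term has coefficient $\pm m_xm_y$, and all coefficients are multiples of $m_xm_y$. Both theorems follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Let $i(x,y)>0$. We show that $[x^p,y^q]=0$ determines $p/q$. If the primitive roots of $x$ and $y$ are equal or inverse, no pair of their powers is exceptional, since inversion changes the parity of the centre. So $x^p=y^q$, which determines $p/q$. Otherwise $x^p,y^q$ is an exceptional pair on the pair of pants filled by $x$. Then $p,q=\pm1$, and the parities of the centres of $x$ and $y$ determine $p/q$.
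\end{proof}

\section{The number of cancelling terms}

In this section we prove Theorem \ref{thm:C}. We first work in a pants group $H$, acting on the tree of Subsection \ref{sec:walk}. A \emph{mirror} is a lift of $\iota$ of order two. It fixes the midpoint of one edge and is determined by that point. If $g\in H$ is reversible, the mirrors that invert $g$ have fixed points along $A_g$ at intervals of at most $\operatorname{len}(g)/2$, and they preserve each side of $A_g$ in the plane. We use the following standard fact about free actions on trees:
\begin{equation}\label{eq:FW}
\text{if $A_f\cap A_g$ has length at least $\operatorname{len}(f)+\operatorname{len}(g)$, then $f$ and $g$ have the same axis.}
\end{equation}

\begin{lemma}\label{lem:pal}
Let $a,b\in H$ have crossing axes $A,B$ and lengths $n$ and $N>3n$. Suppose that $ba$ is reversible. Then some mirror $r$ inverts $ba$ and has the following properties. The intersection $B\cap rB$ is a finite segment, centred at the fixed point of $r$, of length at least $(N-3n)/2$. Either its initial point on $B$ lies on $A$, or its final point lies on $bA$.
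\end{lemma}

\begin{proof}
Identify $B$ with $\mathbb R$, and write $A\cap B=[z,z']$. Put $\delta=0$ if the crossing is parallel, and $\delta=\min(z'-z,n)$ otherwise. Note that $z'-z\ne n$, since $B$ leaves $A$ on opposite sides at $z$ and $z'$. Cyclic reduction of the product shows that the axis $L$ of $ba$ meets $B$ in
\[
[s,e]=[\,z+\delta,\ z'+N-\delta\,].
\]
Thus $s\in A$, $e\in bA$ and $e-s\ge N-n$. Choose a mirror $r$ inverting $ba$ whose fixed point $c$ is within $(N+n)/4$ of the midpoint of $[s,e]$. Then $\min(c-s,e-c)\ge(N-3n)/4$.

The axis $B$ crosses $L$, so the third edges at the vertices $s$ and $e$ lie on opposite sides of $L$. Hence $rs\ne e$. At whichever of $s,e$ is nearer to $c$, the axis $B$ leaves $L$ while $rB$ continues along $L$. So that point is an endpoint of $B\cap rB$.
\end{proof}

\begin{prop}\label{prop:bound}
For every nontrivial conjugacy class $x$ of $H$ there is a constant $C$ with the following property. If $b\in H$ is nontrivial and reversible, then, up to conjugation by powers of $b$, there are at most $C$ elements $a\in x$ such that $A_a$ crosses $A_b$ and $ab$ is reversible.
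\end{prop}

\begin{proof}
Put $n=\operatorname{len}(x)$, $N=\operatorname{len}(b)$ and $B=A_b\cong\mathbb R$. At most $n$ axes of elements of $x$ pass through a given vertex. Only finitely many classes have length at most $1000n$, so we may assume $N>1000n$. Suppose that there are more than $200n(2n+4)$ inequivalent elements $a_i$ as in the statement. Let $A_i$ be their axes, and let $r_i$ be mirrors given by Lemma \ref{lem:pal}, with fixed points $c_i\in B$.

Replacing $(a_i,b)$ by $(ba_i^{-1}b^{-1},b^{-1})$, and $x$ by $x^{-1}$, exchanges the two alternatives of that lemma. So, keeping at least half of the indices, we may assume that the initial point $s_i$ of $B\cap r_iB$ lies on $A_i$. Conjugating by powers of $b$ and keeping at least one index in $100$, we may assume that all $c_i$ lie in an interval of length $N/100$. Keeping at least one index in $n$, we may assume that the $s_i$ are distinct. Then the $r_i$ are distinct, and more than $2n+4$ indices remain.

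For $i\ne j$, the element $r_jr_i\in H$ shifts along $B$ the segment of radius $N/5$ about any one of the points $c_k$. The amount of the shift is $2(c_j-c_i)$, of absolute value at most $N/50$. By \eqref{eq:FW}, all these elements have one axis $M$, and every $r_i$ reverses $M$. Since $r_iB\ne B$, the intersection $B\cap M$ is a finite segment $[\alpha,\beta]$. Let $d\le N/50$ be the least length of an element of $H$ with axis $M$.

If $c_i<(\alpha+\beta)/2$, then $s_i=\alpha$. So, after discarding at most two indices, we have $c_i>(\alpha+\beta)/2$ for all $i$. Then $B\cap r_iB=[s_i,\beta]$ with $s_i=r_i\beta>\alpha$. In particular $r_jr_is_i=s_j$, so the $s_i$ differ by multiples of $d$. Discard the $n+1$ smallest $s_i$, and the index with $A_i=M$ if there is one. For the remaining indices, $A_i\cap M$ contains $s_i$ and has length less than $n+d$ by \eqref{eq:FW}. It therefore lies in the interior of $[\alpha,\beta]$. As $A_i$ crosses $B$, it also crosses $M$.

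More than $n$ indices remain. Fix one of them, $k$. All the axes $r_kr_iA_i$ pass through $s_k$, so two of them coincide. This gives $i\ne j$ with
\[
a_j=ta_it^{-1},\qquad t=r_jr_i .
\]
The element $r_i'=a_ir_ib$ is conjugate to $r_i(ba_i)$, so it is an involution. The same holds for
\[
r_j'=a_jr_jb=ta_ir_ib=tr_i'.
\]
Hence $r_i'$ inverts $t$ and reverses $M$. So $f=r_i'r_i\in H$ preserves $M$, and
\[
a_i^{-1}f=r_ibr_i .
\]
The right side is reversible and has length $N$. Since $A_i$ meets $M$, we get $\operatorname{len}(f)\ge N-n$. Now apply Lemma \ref{lem:pal} to $a_i^{-1}$ and $f$. It gives a mirror $r$ such that $M\cap rM$ is a finite segment of length at least $(N-4n)/2>2d$. But $M$ and $rM$ are axes of elements of length $d$, which contradicts \eqref{eq:FW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $x$ and $y$ are nontrivial. By \eqref{eq:bracket},
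\[
0\le i(x,y)-\|[x,y]\|\le m_xm_y\,\nu,
\]
where $\nu$ is the number of crossings that have a partner of opposite sign. Fix $a\in x$, with primitive root $a_0$. By Theorem \ref{thm:mirror}, each of these crossings has a representative $(a,b)$ in a pants group $H$ that contains the primitive roots of $a$ and $b$, and in which $b$ and $ab$ are reversible.

Only finitely many groups $H$ can occur, independently of $y$. Indeed, by Lemma \ref{lem:fill}(1), $H$ is generated by $a_0$ and some of the finitely many double cosets $\langle a_0\rangle f\langle a_0\rangle$ for which $fA_a$ crosses $A_a$. For each such $H$, the number of conjugacy classes of $H$ contained in $y$ is bounded independently of $y$. This is because they are closed lifts of the geodesic $y$ to the convex core of $\HH/H$, and the map from this compact core to $\Sigma$ has fibres of bounded size.

Finally, fix $H$ and one of these classes, represented by $b$. Each crossing in $H$ gives $m_y$ conjugates of $a$ that are inequivalent under conjugation by powers of $b$. So Proposition \ref{prop:bound} bounds $m_y\nu$ in terms of $x$ alone.
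\end{proof}

\begin{remark}
If $x$ is a power of a simple class, no group $H$ occurs in this proof, and $C(x)=0$. In general, the choice $y=x$ shows that $C(x)\ge i(x,x)$. We do not know whether $C(x)=i(x,x)$ always suffices.
\end{remark}

\end{document}
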